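\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dG}{\delta_{\rm GNS}}
\newcommand{\step}[1]{\smallskip\noindent{\it $\bullet$ #1}}

\title{Stability for a GNS inequality in the plane:\\ a direct proof by transport on quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Carlen and Figalli for a sharp
Gagliardo-Nirenberg-Sobolev inequality in the plane. We cut the mass into four equal quadrants, transport
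each of them onto a quadrant of the optimizer by the Knothe map, and estimate the displacement by
differentiating one explicit function along lines. The proof uses no stability theorem for the Sobolev
inequality, and no compactness, spectral analysis, symmetrization or flow. It gives an explicit constant and
does not require the deficit to be small.
\end{abstract}

\section{Introduction}

Let $u\in L^4(\R^2)$ be a non-negative function whose distributional gradient is square integrable. Then
$u\in L^6(\R^2)$, and the sharp Gagliardo-Nirenberg-Sobolev (GNS) inequality of Del Pino and Dolbeault
\cite{DD} reads
\begin{equation}\label{gns}
\pi\int_{\R^2}u^6\dd x\le\left(\int_{\R^2}|\nabla u|^2\dd x\right)\left(\int_{\R^2}u^4\dd x\right).
\end{equation}

\begin{defi}[Deficit and optimizers]
For $u$ as above, $\lambda>0$ and $x_0\in\R^2$, set
\[
\dG[u]:=\|\nabla u\|_2\|u\|_4^2-\sqrt\pi\,\|u\|_6^3,\qquad
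v_{\lambda,x_0}(x):=\bigl(1+\lambda^2|x-x_0|^2\bigr)^{-1/2},\qquad v:=v_{1,0}.
\]
\end{defi}

One has $\|v\|_4^4=\pi$ and $\|v\|_6^6=\pi/2$, and the deficit vanishes exactly on the multiples of the
functions $v_{\lambda,x_0}$. Motivated by the critical mass Keller-Segel equation, Carlen and Figalli
\cite{CF} proved that the deficit controls the distance to these functions. The purpose of this paper is to
give an elementary proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $u\in L^4(\R^2)$ be non-negative, with $\nabla u\in L^2(\R^2)$ and $\|u\|_6=\|v\|_6$. Then
\begin{equation}\label{six}
\inf_{\lambda>0,\ x_0\in\R^2}\bigl\|u^6-\lambda^2v_{\lambda,x_0}^6\bigr\|_1\le400\,\dG[u]^{1/2}
\end{equation}
and
\begin{equation}\label{four}
\inf_{\lambda>0,\ x_0\in\R^2}\left\|\frac{\pi u^4}{\|u\|_4^4}-\lambda^2v_{\lambda,x_0}^4\right\|_1
\le400\,\dG[u]^{1/2}.
\end{equation}
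\end{thm}

\begin{remark}
Inequality \eqref{six} is \cite[Theorem 1.2]{CF}, where it appears with an unspecified constant. Assuming
$u\in L^4$ costs nothing, since the deficit is infinite otherwise. We have not tried to optimize the
number $400$.
\end{remark}

For the Keller-Segel equation the relevant density is $u^4$, and its center of mass is known. From
\eqref{four} we also recover the second GNS stability theorem of \cite{CF}. Its exponent, which is
$(p-1)/(4p)$ in \cite[Theorem 1.4]{CF}, comes out in the improved form due to Nguyen \cite{Ng}.

\begin{thm}\label{centered}
Let $1<p<2$ and $A,B<\infty$. Let $u$ be non-negative, with $\nabla u\in L^2(\R^2)$, $\|u\|_4=\|v\|_4$ and
\[
\int_{\R^2}u^4\log(u^4)\dd x\le A,\qquad\int_{\R^2}|x|^pu^4\dd x\le B,\qquad\int_{\R^2}x\,u^4\dd x=0.
\]
There are $K_2,\delta_2>0$, depending only on $p$, $A$ and $B$, such that $\dG[u]\le\delta_2$ implies
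\begin{equation}\label{cent}
\inf_{\lambda>0}\bigl\|u^4-\lambda^2v_{\lambda,0}^4\bigr\|_1\le K_2\,\dG[u]^{(p-1)/(2p)}.
\end{equation}
The infimum is then attained in an interval $[a,1/a]$, where $a>0$ depends only on $A$ and $B$.
\end{thm}

Let us recall how such estimates have been obtained. In \cite{CF}, a construction of Bakry (see \cite{BGL})
turns $u$ into a function on $\R^4$. The theorem of Bianchi and Egnell \cite{BE} provides a nearby Sobolev
optimizer, whose parameters must then be adjusted before one can return to the plane. Seuffert \cite{Se}
extended this method to other exponents and dimensions. Nguyen \cite{Ng} refined it to control gradients as
well, and his result implies \eqref{six} and \eqref{four} with unspecified constants. In these proofs the
main difficulty is contained in a theorem of Bianchi-Egnell type, which rests on a spectral gap and on
concentration-compactness. Compactness can now be replaced by rearrangements \cite{DEFFL,ZZ}, at the price of
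a considerably longer argument. A different approach uses the fast diffusion equation. It gives explicit
constants, but either with a weaker exponent \cite{DT} or under a condition on the tails of $u$ \cite{BDNS}.

We start instead from the mass transport proof of \eqref{gns} by Cordero-Erausquin, Nazaret and Villani
\cite{CNV}. We run it with the triangular map of Knothe \cite{Kn} and Rosenblatt \cite{Ro}, as in Gromov's
proof of the isoperimetric inequality \cite{MS}. If $T$ carries $u^6$ to $v^6$, this proof leaves two
remainders, which express that
\[
\partial_iT_i\approx1\qquad\text{and}\qquad\nabla u\approx-u^3T.
\]
Reading stability off the remainders of a transport proof is the strategy of Figalli, Maggi and Pratelli
\cite{FiMP} for sets; it is used for radial functions in \cite{CFMP}. Here it meets two obstacles.

The first is that $\partial_iT_i\approx1$ determines $T_i$ only up to a constant on each line. We remove these
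constants by choosing the axes so that all four quadrants carry the same mass, and transporting each quadrant
separately. Then $T_i=0$ on $\{x_i=0\}$. The existence of such axes is a classical ``pancake theorem''
\cite{CR}. This step is a simpler planar relative of the reflection argument of \cite{FuMP,CFMP}, which was
adapted to GNS inequalities by Ruffini \cite{Ru}. For earlier quantitative uses of the Knothe map, on
unconditional bodies and on the cube, see \cite{EK,Kl}.

The second is that $\partial_iT_i\approx1$ holds only with the weight $u^4$, so it gives no information across
a region where $u$ is nearly zero. But $T_i\ge0$ on the positive quadrant, so the other remainder says that
$u$ is almost decreasing there. Lemma~\ref{hardy}, an inequality of Hardy type, combines these two facts. It
is the main new ingredient, and its proof is a single differentiation.

Section~\ref{sec:proof} proves Theorem~\ref{main}, and the sharp inequality \eqref{gns} along the way.
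Section~\ref{sec:app} deduces Theorem~\ref{centered}. We do not revisit the applications of the latter to the
logarithmic Hardy-Littlewood-Sobolev inequality and to the Keller-Segel equation in \cite{CF}, which have
since been sharpened by Carlen \cite{Ca}.

\section{Stability by transport on quadrants}\label{sec:proof}

Call a function $u$ on $\R^2$ \emph{regular} if it is smooth, strictly positive, and satisfies
$u+|\nabla u|\le Cv$ for some constant $C$. The function $v$ is regular. Rigid motions, dilations and
multiplication by positive constants preserve regularity. We work with regular functions until the last
subsection, and no estimate will depend on $C$.

\subsection{From the plane to a quadrant}

We include the proof of the pancake theorem for completeness.

\begin{lm}\label{pancake}
If $u$ is regular, there are two perpendicular lines that cut $\R^2$ into four quadrants on which $u^6$ has
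equal integrals.
\end{lm}

\begin{proof}
Let $m=\int_{\R^2}u^6\dd x$. For a unit vector $e$, the integral of $u^6$ over $\{x\cdot e>t\}$ is continuous
in $(e,t)$ and strictly decreasing in $t$. Hence it equals $m/2$ for a unique $t=t(e)$, which depends
continuously on $e$. Put $H_e=\{x\cdot e>t(e)\}$, let $e^\perp$ be $e$ rotated by $\pi/2$, and let $q(e)$ be
the integral of $u^6$ over $H_e\cap H_{e^\perp}$. Since $H_e$ and $H_{-e}$ are complementary half-planes,
$q(e)+q(e^\perp)=m/2$. By continuity $q(e)=m/4$ for some $e$, and we take the lines $\partial H_e$ and
$\partial H_{e^\perp}$.
\end{proof}

\subsection{From transport to the deficit}

Let $Q=[0,\infty)^2$, and let $u$ be a regular function with
\begin{equation}\label{mass}
\int_Qu^6\dd x=\int_Qv^6\dd x=\frac\pi8.
\end{equation}
For $w=u$ and $w=v$ define
\[
m_w(x_1):=\int_0^\infty w^6(x_1,s)\dd s,\qquad
F_w(x):=\left(\frac8\pi\int_0^{x_1}m_w(s)\dd s,\ \frac1{m_w(x_1)}\int_0^{x_2}w^6(x_1,s)\dd s\right).
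\]
By regularity, $m_w$ is positive and $C^1$. Thus $F_w$ is a $C^1$ diffeomorphism of $Q$ onto $[0,1)^2$. Its
Jacobian matrix is lower triangular, with positive diagonal and determinant $8w^6/\pi$. The \emph{Knothe map}
$T:=F_v^{-1}\circ F_u$ is therefore a $C^1$ diffeomorphism of $Q$ onto itself, with
\begin{equation}\label{knothe}
T_i=0\ \text{ on }\{x_i=0\},\qquad a_i:=\partial_iT_i>0,\qquad\det\nabla T=a_1a_2,\qquad
u^6=v^6(T)\,a_1a_2.
\end{equation}
The two remainders are
\[
\Phi:=1+a_1+a_2-3(a_1a_2)^{1/3}\qquad\text{and}\qquad R:=\nabla u+u^3T.
\]
The arithmetic-geometric mean inequality gives $2\sqrt{a_i}+a_j\ge3(a_1a_2)^{1/3}$ for $\{i,j\}=\{1,2\}$,
that is,
\begin{equation}\label{amgm}
\Phi\ge(\sqrt{a_i}-1)^2,\qquad i=1,2.
\end{equation}
The next identity is the computation of \cite{CNV}, with the remainders kept.

\begin{prop}\label{identity}
If $u$ is regular and satisfies \eqref{mass}, then
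\[
\E[u]:=\int_Q\bigl(u^4+2|\nabla u|^2\bigr)\dd x-\frac\pi2=\int_Q\bigl(u^4\Phi+2|R|^2\bigr)\dd x\ge0.
\]
\end{prop}

\begin{proof}
By \eqref{knothe} and the change of variables $y=T(x)$,
\[
\int_Qu^4(a_1a_2)^{1/3}\dd x=\int_Qv^4\dd y=\frac\pi4,\qquad
\int_Qu^6|T|^2\dd x=\int_Q|y|^2v^6\dd y=\int_Q(v^4-v^6)\dd y=\frac\pi8.
\]
On almost every half-line in $Q$ parallel to the $x_i$-axis, the functions $u$, $\partial_iu$ and $u^3T_i$
are square integrable. So $u^4T_i$ is integrable there, and it tends to zero along a sequence going to
infinity. It also vanishes at $x_i=0$. Integrating by parts on these half-lines (the left side below
converges monotonically) and summing over $i$, we get
\[
\int_Qu^4(a_1+a_2)\dd x=-4\int_Qu^3\,T\cdot\nabla u\dd x.
\]
When $u^4\Phi+2|R|^2$ is expanded and integrated, the cross terms therefore cancel. What remains is
$\int_Q(u^4+2|\nabla u|^2)\dd x-3\cdot\frac\pi4+2\cdot\frac\pi8$.
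\end{proof}

\subsection{Controlling the displacement}

The following lemma will be applied to $u$ and $T_i$ along half-lines. Note that it makes no assumption at
infinity.

\begin{lm}\label{hardy}
Let $w>0$ and $\tau\ge0$ be $C^1$ functions of $s\in[0,\infty)$. Then
\[
\int_0^\infty\frac{w^5\,(s-\tau)_+}{1+ws}\dd s\le
\int_0^\infty\Bigl(w^4(1-\tau')_++3w^2\,|w'+w^3\tau|\Bigr)\dd s.
\]
\end{lm}

\begin{proof}
Set
\[
\alpha:=\frac1{1+w\tau},\qquad\beta:=\frac1{1+ws},\qquad H:=w^3(\alpha-\beta)_+.
\]
The function $H$ is non-negative and locally Lipschitz, and it vanishes on $\{s\le\tau\}$. Hence $H(0)=0$,
and $H'=0$ almost everywhere on that set.

On $\{s>\tau\}$ we have $0<\beta<\alpha\le1$, so $k:=(\alpha-\beta)(2+\alpha+\beta)=(1+\alpha)^2-(1+\beta)^2$
lies in $[0,3]$. From $w\alpha'=-\alpha(1-\alpha)w'-\alpha^2w^2\tau'$ and
$w\beta'=-\beta(1-\beta)w'-\beta^2w^2$ we obtain
\[
H'=kw^2w'+w^4(\beta^2-\alpha^2\tau').
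\]
Writing $r:=w'+w^3\tau$ and using $w\tau=1/\alpha-1$, this becomes
\[
H'=kw^2r+\alpha^2w^4(1-\tau')-(2-\alpha+\beta)\,w^4\,\frac{\alpha-\beta}{\alpha}.
\]
Now $2-\alpha+\beta\ge1$ and $(\alpha-\beta)/\alpha=w(s-\tau)/(1+ws)$. Thus, almost everywhere on
$[0,\infty)$,
\[
H'+\frac{w^5(s-\tau)_+}{1+ws}\le3w^2|r|+w^4(1-\tau')_+.
\]
Integrate over $[0,L]$, discard $H(L)\ge0$, and let $L\to\infty$.
\end{proof}

\subsection{Bounding $(u^4-v^4)_+$ in terms of the deficit}

\begin{prop}\label{quadrant}
If $u$ is regular and satisfies \eqref{mass}, then
\[
\int_Q(u^4-v^4)_+\dd x\le44\left(\int_Qu^4\dd x\right)^{1/2}\E[u]^{1/2}.
\]
\end{prop}

\begin{proof}
Put $\theta_i:=u\,(x_i-T_i)_+/(1+ux_i)$. By \eqref{amgm}, $1-a_i\le2(1-\sqrt{a_i})\le2\sqrt\Phi$. So
Lemma~\ref{hardy}, applied on the half-lines parallel to the $x_i$-axis, gives
\begin{equation}\label{theta}
\int_Qu^4\theta_i\dd x\le\int_Q\bigl(2u^4\sqrt\Phi+3u^2|R_i|\bigr)\dd x.
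\end{equation}

Next, consider a point of $Q$ at which $u>v$. By \eqref{knothe},
\[
\frac{v^2}{u^2}=(a_1a_2)^{-1/3}\cdot\frac{1+|T|^2}{1+|x|^2}.
\]
By \eqref{amgm}, the first factor is at least $(1+\sqrt\Phi)^{-4/3}\ge1-2\sqrt\Phi$. For the second factor,
$vx_i\le1$ gives $v^2x_i(1+ux_i)\le v+u\le2u$, whence
\[
1-\frac{1+|T|^2}{1+|x|^2}=v^2\sum_i(x_i^2-T_i^2)\le2\sum_iv^2x_i(x_i-T_i)_+\le4(\theta_1+\theta_2).
\]
Since $1-st\le(1-s)_++(1-t)_+$ for $s,t\ge0$, and $u^4-v^4\le2u^4(1-v^2/u^2)$, we conclude that
\[
(u^4-v^4)_+\le u^4\bigl(4\sqrt\Phi+8\theta_1+8\theta_2\bigr)\qquad\text{on }Q.
\]
Integrating and using \eqref{theta},
\[
\int_Q(u^4-v^4)_+\dd x\le\int_Qu^2\bigl(36u^2\sqrt\Phi+24|R_1|+24|R_2|\bigr)\dd x
\le44\int_Qu^2\bigl(u^4\Phi+2|R|^2\bigr)^{1/2}\dd x,
\]
because $36^2+24^2<44^2$. The Cauchy-Schwarz inequality and Proposition~\ref{identity} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

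\step{Step 1: Normalization.} Both sides of \eqref{six} and \eqref{four} are continuous for the norm
$\|\nabla u\|_2+\|u\|_4+\|u\|_6$. To approximate $u$ in this norm by regular functions, multiply it by a
cutoff $\chi_n=\chi(\cdot/n)$, noting that $\|u\nabla\chi_n\|_2\le\|u\|_4\|\nabla\chi_n\|_4\to0$. Then
mollify, add a small positive multiple of $v$, and restore the $L^6$ norm by a constant factor. So we may
assume that $u$ is regular.

Both sides are also invariant under rigid motions and under $u\mapsto\mu^{1/3}u(\mu\,\cdot)$. This dilation
multiplies $\|\nabla u\|_2^2$ by $\mu^{2/3}$ and $\|u\|_4^4$ by $\mu^{-2/3}$. We may thus assume that
\[
\|u\|_4^4=2\|\nabla u\|_2^2=:M,\qquad\text{so that}\qquad\delta:=\dG[u]=\frac{M-\pi}{\sqrt2},
\]
and, by Lemma~\ref{pancake}, that $u^6$ has integral $\pi/8$ on each coordinate quadrant.

\step{Step 2: Adding up the quadrants.} The four rotations of $u$ by multiples of $\pi/2$ satisfy
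\eqref{mass}, and their values of $\E$ add up to $2M-2\pi=2\sqrt2\,\delta$. In particular $M\ge\pi$, which
proves \eqref{gns}. By Proposition~\ref{quadrant} and the Cauchy-Schwarz inequality,
\[
\int_{\R^2}(u^4-v^4)_+\dd x\le44\,\bigl(2\sqrt2\,M\delta\bigr)^{1/2}.
\]

\step{Step 3: Conclusion.} The function $\sigma:=\pi u^4/M$ has the same integral as $v^4$. Using $M\ge\pi$
and $2\sqrt2\,\pi<9$, we get
\[
\|\sigma-v^4\|_1=2\int_{\R^2}(\sigma-v^4)_+\dd x\le\frac{2\pi}M\int_{\R^2}(u^4-v^4)_+\dd x
\le88\bigl(2\sqrt2\,\pi\delta\bigr)^{1/2}\le264\,\delta^{1/2},
\]
which gives \eqref{four}. Finally, $v^6-u^6\le\frac32v^2(v^4-u^4)$ by convexity of $t\mapsto t^{3/2}$, while
$v\le1$ and $\sigma\le u^4$. Since $u^6$ and $v^6$ have equal integrals,
\[
\|u^6-v^6\|_1=2\int_{\R^2}(v^6-u^6)_+\dd x\le3\int_{\R^2}(v^4-\sigma)_+\dd x
=\frac32\|\sigma-v^4\|_1\le396\,\delta^{1/2}.
\]
This gives \eqref{six}. \qed

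\section{Application to centered densities}\label{sec:app}

It remains to remove the translation from \eqref{four} under the hypotheses of Theorem~\ref{centered}. As in
\cite{CF}, the moment and entropy bounds confine the scale, and the center of mass then locates the
translation.

\medskip
\noindent{\it Proof of Theorem~\ref{centered}:} Write $\rho=u^4$, $g_{\lambda,z}=\lambda^2v_{\lambda,z}^4$ and
$\delta=\dG[u]$. Constants $C$ depend only on $p$, $A$ and $B$. Since $\int|x|\rho\dd x\le\pi+B$, the mass of
$\rho$ outside the disc $D=\{|x|\le r\}$, with $r=8(\pi+B)/\pi$, is at most $\pi/8$.

\step{Step 1: Some $g_{\lambda,z}$ is close to $\rho$.} H\"older's inequality on $D$ gives
$7\pi/8\le\|u\|_6^4(\pi r^2)^{1/3}$. The deficit is homogeneous of degree three, so \eqref{four}, applied to
$u\|v\|_6/\|u\|_6$, yields
\begin{equation}\label{close}
\inf_{\lambda,z}\|\rho-g_{\lambda,z}\|_1\le C\delta^{1/2}.
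\end{equation}

\step{Step 2: If $\|\rho-g_{\lambda,z}\|_1\le\pi/4$, then $\lambda\in[a,1/a]$ and $|z|\le r+1/a$, where $a>0$
depends only on $A$ and $B$.} First, $5\pi/8\le\int_Dg_{\lambda,z}\dd x\le\pi r^2\lambda^2$, which bounds
$\lambda$ from below. Next, the disc $\Omega=\{|x-z|\le1/\lambda\}$ carries half the mass of $g_{\lambda,z}$,
so $\int_\Omega\rho\dd x\ge\pi/4$. Hence $\Omega$ meets $D$, and $|z|\le r+1/\lambda$. Finally, the pointwise
inequality $\rho\log_-\rho\le|x|\rho+e^{-|x|}$ shows that $\int\rho\log_+\rho\dd x\le A+B+3\pi$. If
$\lambda>1$, we split $\Omega$ into the parts where $\rho\le\lambda$ and $\rho>\lambda$, and find
\[
\frac\pi4\le\int_\Omega\rho\dd x\le\frac\pi\lambda+\frac{A+B+3\pi}{\log\lambda}.
\]
This bounds $\lambda$ from above.

\step{Step 3: Removing the translation.} Choose $\delta_2$ so that the right side of \eqref{close} is less
than $\pi/4$, and let $\lambda,z$ be such that $\eta:=\|\rho-g_{\lambda,z}\|_1\le\pi/4$. By Step 2, and since
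$p<2$, we have $\int|x|^pg_{\lambda,z}\dd x\le C$. H\"older's inequality then gives
\[
\pi|z|=\left|\int_{\R^2}x\,(g_{\lambda,z}-\rho)\dd x\right|
\le\left(\int_{\R^2}|x|^p(g_{\lambda,z}+\rho)\dd x\right)^{1/p}\eta^{1-1/p}\le C\eta^{1-1/p}.
\]
Therefore
\[
\|\rho-g_{\lambda,0}\|_1\le\eta+\lambda|z|\,\|\nabla(v^4)\|_1\le C\eta^{1-1/p}.
\]
Letting $\eta$ approach the infimum in \eqref{close} proves \eqref{cent}. After decreasing $\delta_2$, the
infimum in \eqref{cent} is less than $\pi/4$. By Step 2 with $z=0$ it can be restricted to $[a,1/a]$, where it
is attained by continuity. \qed

\end{document}
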